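\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\PV{\mathcal{P}\!\!}
\def\sym{\mathrm{sym}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Entanglement and negativity Hamiltonians\\ for the massless Dirac field with a dynamical boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the entanglement and negativity Hamiltonians of any number of intervals for a massless Dirac field on the half line whose boundary is not conformal. The boundary carries finitely many fermionic modes, which produce an arbitrary unitary, causal and rational reflection amplitude. The results are exact in the couplings and hold at any temperature. Each Hamiltonian is the sum of two terms. The first is the known conformal expression, evaluated on an explicitly dressed field. The second is non-local and requires only quadratures and the inversion of a finite matrix. For an interval adjacent to the boundary we express this matrix through Tricomi functions. For a resonant level the non-local kernel has an inverse square root singularity, whose amplitude is non-analytic in the width of the level. We also obtain the entanglement entropies, and we extend the results to symmetric regions around partially transmitting impurities.
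\end{abstract}

\section{Introduction}

The entanglement between a region $A$ and the rest of a quantum system is encoded in the reduced density matrix $\hat\rho_A$. The entropies probe only its spectrum. The full information is kept by the entanglement (or modular) Hamiltonian $\hat K_A$, defined by $\hat\rho_A\propto e^{-2\pi\hat K_A}$. In quantum field theory this operator is known in few situations. It is a boost generator for a half space in the vacuum \cite{bw}, and conformal symmetry carries this local form to some other geometries \cite{hl,ct}. For the massless Dirac field, Casini and Huerta found it for any number of intervals on the line, where bi-local terms appear \cite{ch}. Their solution was later extended to the torus \cite{bp,fr}.

When $A=A_1\cup A_2$, the entanglement between the two parts is detected by the partial transpose of $\hat\rho_A$. For fermions one uses the partial time reversal $\hat\rho_A^{R_2}$ \cite{ssr}. The negativity Hamiltonian $\hat N_A$ is defined by $\hat\rho_A^{R_2}\propto e^{-2\pi\hat N_A}$ \cite{mvdc}.

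On the half line, $\hat K_A$ was computed by Mintchev and Tonni for one interval \cite{mt}. Rottoli, Murciano, Tonni and Calabrese obtained both $\hat K_A$ and $\hat N_A$ for several intervals \cite{rmtc}. Related exact results concern two symmetric intervals around a scale invariant defect \cite{mt2}, the negativity Hamiltonian at finite temperature \cite{rmc}, and an inhomogeneous segment \cite{tt}. For general regions near a scale invariant defect, the entropies have been reduced to Fredholm determinants \cite{aff}. In these works, scattering off a boundary or a single defect does not depend on the energy.

A physical boundary usually has an energy scale, such as the width of an impurity level, and flows between two conformal boundary conditions. Much less is known in this case. The entropies of a free Kondo model were studied on the lattice in \cite{cst}, with the entanglement Hamiltonian of the fixed point as a reference. Cornfeld and Sela found the exact entropy of an interval adjacent to the boundary of the Ising model with a boundary field \cite{cs}. Entanglement Hamiltonians have been studied in the presence of a bulk mass \cite{cfm,af}, but we know of no exact expression for $\hat K_A$ or $\hat N_A$ along a boundary flow.

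Our aim is to provide these expressions. We couple the Dirac field to $N$ boundary modes through a general quadratic Hamiltonian, and we allow any number of intervals and any temperature. The main results are \eqref{eq:main} and \eqref{eq:mainN}. For $N=0$ and zero temperature they reduce to those of \cite{rmtc}. The reason why the problem is solvable is the identity \eqref{eq:key}: in terms of the incoming field, the projector onto $A$ differs from the conformal one by an operator of rank $N$ at each entangling point.

Two of our tools are borrowed. The incoming representation is standard in scattering theory \cite{lp,gc} and underlies the boundary theories of Longo and Witten \cite{lw}. Finite rank corrections to the resolvent of \cite{ch} were used by Klich, Vaman and Wong to treat zero modes and excited states \cite{kvw}.

Section~\ref{sec:model} introduces the model. Section~\ref{sec:EH} derives the entanglement Hamiltonian and the entropies, and works out one interval in detail. Section~\ref{sec:NH} deals with the negativity Hamiltonian, and Section~\ref{sec:ext} with defects and junctions. We conclude in Section~\ref{sec:concl}.

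\section{Dirac fermions in the presence of a dynamical boundary}\label{sec:model}

Let $\psi_R$ and $\psi_L$ be the chiral components of the Dirac field on $x>0$. We unfold them into one right-moving field on the line,
\begin{equation}
\psi(x)=\psi_R(x),\qquad \psi(-x)=e^{\ii\alpha}\psi_L(x),\qquad x>0 .
\end{equation}
Continuity of $\psi$ at the origin is the conformal boundary condition of the vector phase. The axial phase follows by replacing $\psi_R$ with its adjoint \cite{mt}, so it needs no separate treatment.

We add a column $d$ of $N$ fermionic modes at the boundary, with Hamiltonian
\begin{equation}\label{eq:H}
\hat H=-\ii\int_\RR dx\,\psi^\dagger\partial_x\psi+d^\dagger h\,d+\ii\big[d^\dagger g\,\psi(0)-\psi^\dagger(0)\,g^\dagger d\big].
\end{equation}
Here $h$ is a hermitian matrix, $g\in\CC^N$, and $\psi(0)$ is the average of $\psi(0^\pm)$. The equations of motion at the origin are
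\begin{equation}\label{eq:eom}
\psi(0^+)=\psi(0^-)-g^\dagger d,\qquad \partial_td=-\kappa\,d+g\,\psi(0^-),\qquad \kappa\equiv\ii h+\tfrac12gg^\dagger .
\end{equation}
An eigenvector of $h$ orthogonal to $g$ is a decoupled mode, and we discard all such modes. Since $\kappa+\kappa^\dagger=gg^\dagger$, the eigenvalues $\kappa_j$ of $\kappa$ then have positive real parts.

\paragraph{Reflection amplitude:}
By \eqref{eq:eom}, a wave of energy $k$ is reflected with amplitude $e^{\ii\alpha}R(k)$, where
\begin{equation}\label{eq:R}
R(k)=1-g^\dagger(\kappa-\ii k)^{-1}g=\frac{\det(-\kappa^\dagger-\ii k)}{\det(\kappa-\ii k)}=\prod_{j=1}^N\frac{k-\ii\bar\kappa_j}{k+\ii\kappa_j}.
\end{equation}
The boundary therefore flows from the phase $\alpha$ at high energy to $\alpha+\arg R(0)$ at low energy. Any set of $\kappa_j$ with positive real parts can be realised: take $g_j=\sqrt{2\re\kappa_j}$ and a triangular $\kappa$ with diagonal $\kappa_j$ and entries $g_ig_j$ for $i>j$. Hence \eqref{eq:H} produces every rational amplitude that is unitary and analytic in the upper half plane.

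\paragraph{Incoming representation:}
The one-particle space is $L^2(\RR)\oplus\CC^N$. For $u\in L^2(\RR)$ we define
\begin{equation}\label{eq:W}
\xi(x)=J_xu\equiv\int_0^\infty d\tau\,e^{-\kappa\tau}g\,u(x+\tau),\qquad Wu\equiv\big(u(x)-\theta(x)\,g^\dagger\xi(x),\ \xi(0)\big),
\end{equation}
where $\theta$ is the step function. The vector $\xi(x)$ vanishes at infinity and obeys $\xi'=\kappa\xi-gu$. It follows that
\begin{equation}\label{eq:cont}
|u-g^\dagger\xi|^2=|u|^2+\partial_x|\xi|^2 .
\end{equation}
Integrating over $x>0$ shows that $W$ is an isometry.

The map $W$ is also onto. Given $(f,\xi_0)$, solve for $x>0$
\begin{equation}\label{eq:inv}
\xi'=-\kappa^\dagger\xi-gf,\qquad \xi(0)=\xi_0,\qquad\text{and set}\quad u=f+\theta\,g^\dagger\xi .
\end{equation}
Then $\xi$ is square integrable and obeys $\xi'=\kappa\xi-gu$. This equation has only one square integrable solution, so $\xi(x)=J_xu$ and $Wu=(f,\xi_0)$.

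Comparison with \eqref{eq:eom} shows that the unitary $W$ turns the translation $u(x)\to u(x-t)$ into time evolution. Write $\Psi=(\psi,d)$. At inverse temperature $\beta$, the correlation matrix $\langle\Psi^\dagger(y)\Psi(x)\rangle$ is therefore $WCW^\dagger$, where $C$ is the Fermi function of $-\ii\partial_x$. Its kernel is
\begin{equation}\label{eq:C}
C(x-y)=\frac{1}{2\ii\beta\sinh[\pi(x-y-\ii0)/\beta]}\ \xrightarrow{\ \beta\to\infty\ }\ \frac{1}{2\pi\ii\,(x-y-\ii0)} .
\end{equation}

\paragraph{Subsystems:}
In the incoming representation the state does not depend on the boundary, but the subsystem does. Let $q(x)$ be a piecewise constant function on the half line, with jumps
\begin{equation}
[q]_e\equiv q(e^-)-q(e^+)
\end{equation}
at finitely many points $e>0$. We extend $q$ as an even function and let it act on the boundary modes as $q(0^+)$. Multiplying \eqref{eq:cont} by $q$ and integrating over $x>0$, the term at the origin cancels against that of the boundary modes. We obtain
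\begin{equation}\label{eq:key}
W^\dagger q\,W=q(x)+\sum_e\,[q]_e\,J_e^\dagger J_e .
\end{equation}
This is charge conservation. The charge emitted during a time window equals the incoming charge minus the change in the occupation of the boundary modes.

\section{Entanglement Hamiltonian for the union of disjoint intervals}\label{sec:EH}

Let $A=[a_1,b_1]\cup\dots\cup[a_n,b_n]$, with the boundary modes included in $A$ if and only if $a_1=0$. The entangling points $e$ are the positive endpoints, and $A_\sym=A\cup(-A)$. Let $\sigma(x)$ be $1$ on $A_\sym$ and $0$ elsewhere.

If $C_A$ is the correlation matrix restricted to $A$, then \cite{peschel}
\begin{equation}
\hat K_A=\frac1{2\pi}\,\Psi^\dagger H_A\Psi,\qquad H_A=\log\big(C_A^{-1}-1\big).
\end{equation}
The logarithm exists because $C_A$ has no eigenvalue $0$ or $1$. This is clear for finite $\beta$. For $\beta=\infty$, such an eigenvector would give a function $u$ with frequencies of one sign that vanishes for $x<-b_n$, which forces $u=0$.

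\subsection{Entanglement Hamiltonian for a conformal boundary}\label{sec:cft}

We first recast the solution of \cite{ch,mt,rmtc} in a form suited to \eqref{eq:key}. For a bounded positive operator $Z$ with bounded inverse, define
\begin{equation}\label{eq:G}
G(Z)=C\,[1+(Z-1)C]^{-1}=C^{1/2}X(Z)^{-1}C^{1/2},\qquad X(Z)=1-C+C^{1/2}ZC^{1/2}.
\end{equation}
The operator $X(Z)$ is bounded below by a positive constant. The second form of $G$ shows that it decreases with $Z$, that $0\le Z^{1/2}G(Z)Z^{1/2}\le1$, and that
\begin{equation}\label{eq:res}
G(Z)=G(Z_0)-G(Z_0)\,(Z-Z_0)\,G(Z).
\end{equation}

For real $s$ we choose
\begin{equation}
Z=W^\dagger e^{2\pi s\sigma}W,\qquad \mathcal G_s=W Z^{1/2}G(Z)Z^{1/2}W^\dagger\big|_A .
\end{equation}
Since $e^{2\pi s\sigma}-1$ vanishes outside $A$, we have
\begin{equation}\label{eq:tilt}
\mathcal G_s=e^{\pi s\sigma}\,C_A\big[1+(e^{2\pi s\sigma}-1)C_A\big]^{-1}e^{\pi s\sigma}.
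\end{equation}
For the present $\sigma$ this is $\mathcal G_s=(1+e^{H_A-2\pi s})^{-1}$. Consequently, on the domain of $H_A$,
\begin{equation}\label{eq:rep}
2\pi\int_{-S}^{S}ds\,\big(\tfrac12-\mathcal G_s\big)=\log\frac{\cosh(\pi S+H_A/2)}{\cosh(\pi S-H_A/2)}\ \xrightarrow{\ S\to\infty\ }\ H_A .
\end{equation}
Below, $\PV\int ds$ denotes an integral over $\RR$ taken symmetrically, both at infinity and at $s=0$.

For $N=0$, $Z$ is multiplication by $Z_0(x)=e^{2\pi s\sigma(x)}$, and $G_0\equiv G(Z_0)$ is explicit:
\begin{gather}
G_0(x,y)=\frac{C(x-y)}{F(x)\,\overline{F(y)}},\qquad F(x)=e^{\pi s\sigma(x)-\ii sw(x)},\label{eq:G0}\\
w(x)=\sum_e\,[\sigma]_e\log\left|\frac{\sinh[\pi(x+e)/\beta]}{\sinh[\pi(x-e)/\beta]}\right| .\label{eq:w}
\end{gather}
This is equivalent to the resolvent of \cite{ch}. We recall the proof, since we need it for all real $x,y$ and for any real step function $\sigma$ of bounded support.

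For $\beta=\infty$, $C$ projects onto functions analytic in the lower half plane, and $G_0$ is the inverse of $CZ_0C$ on its range. The function $F$ is the boundary value from below of $\prod_e[(x+e)/(x-e)]^{-\ii s[\sigma]_e}$. Both $F$ and $1/F$ are bounded and analytic there, so $CF^{\pm1}C=F^{\pm1}C$ and $C\bar F^{\pm1}C=C\bar F^{\pm1}$. Since $Z_0=\bar FF$, we get $CZ_0\,F^{-1}C\bar F^{-1}=C$, as required.

For finite $\beta$, the unitary change of variable $x\to e^{2\pi x/\beta}$ maps \eqref{eq:C} to the ground-state kernel restricted to the positive axis. The image of $Z_0-1$ is supported there, so the previous result applies. It gives \eqref{eq:w} up to an irrelevant constant.

On $A_\sym$ we thus have $\mathcal G_s^{(0)}(x,y)=e^{\ii s[w(x)-w(y)]}C(x-y)$. The integral \eqref{eq:rep} localises on the solutions of $w(y)=w(x)$ in $A_\sym$, namely $y=x$ and one conjugate point $\tilde x_p$ in each other interval. The result is
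\begin{equation}\label{eq:K0}
\hat K^{(0)}_A[\psi]=\int_{A_\sym}\!\!dx\left\{\frac{T[\psi](x)}{|w'(x)|}+\sum_p\frac{\ii\pi\,\psi^\dagger(x)\psi(\tilde x_p)}{\beta\,|w'(\tilde x_p)|\sinh[\pi(x-\tilde x_p)/\beta]}\right\},
\end{equation}
with $T[\psi]=\frac\ii2(\partial\psi^\dagger\psi-\psi^\dagger\partial\psi)$ and normal ordering understood. For $\beta=\infty$ this is the main formula of \cite{rmtc} in unfolded form. The terms with $x\tilde x_p<0$ are those that mix the chiralities.

\subsection{Entanglement Hamiltonian for a dynamical boundary}\label{sec:main}

Let $J$ be the column of the maps $J_e$, one for each entangling point. By \eqref{eq:key},
\begin{equation}
Z=Z_0+J^\dagger\Theta J,\qquad \Theta_{ee'}=\delta_{ee'}\,[e^{2\pi s\sigma}]_e .
\end{equation}
The perturbation has finite rank. For $s\neq0$, the solution of \eqref{eq:res} is
\begin{equation}\label{eq:krein}
G(Z)=G_0-G_0J^\dagger M^{-1}JG_0,\qquad M=\Theta^{-1}+JG_0J^\dagger .
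\end{equation}
The hermitian matrix $M(s)$ is always invertible, because
\begin{equation}\label{eq:D}
D(s)\equiv\det(\Theta M)=\det\big[X(Z_0)^{-1/2}X(Z)X(Z_0)^{-1/2}\big]>0 .
\end{equation}

All the ingredients are integrals of elementary functions. Define the $\CC^N$-valued functions
\begin{equation}\label{eq:phi}
\phi_e(x)=\theta(x-e)\,e^{\ii sw(x)-\pi s\sigma(x)}\,e^{-\kappa(x-e)}g .
\end{equation}
By \eqref{eq:G0}, the blocks of $M$ and the kernel $Y_e$ of $J_eG_0Z_0^{1/2}$ are
\begin{align}
M_{ee'}(s)&=\frac{\delta_{ee'}}{[e^{2\pi s\sigma}]_e}+\int dx\,dy\;\phi_e(x)\,C(x-y)\,\phi_{e'}(y)^\dagger,\label{eq:M}\\
Y_e(s,y)&=e^{-\ii sw(y)}\int dx\;\phi_e(x)\,C(x-y).\label{eq:Y}
\end{align}

It remains to restrict \eqref{eq:krein} to $A$. For a function $f$ and a vector $c$, set $o=\Theta^{-1}c-JG_0f$, so that $JG_0(f+J^\dagger c)=Mc-o$. Define $o'$ in the same way from $f',c'$. The two terms of \eqref{eq:krein}, taken between $f'+J^\dagger c'$ and $f+J^\dagger c$, are
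\[
\langle f',G_0f\rangle+c'^\dagger(M+\Theta^{-1})c-o'^\dagger c-c'^\dagger o
\qquad\text{and}\qquad-(Mc'-o')^\dagger M^{-1}(Mc-o).
\]
Their sum is
\begin{equation}\label{eq:square}
\big\langle f'+J^\dagger c',\,G(Z)\,(f+J^\dagger c)\big\rangle=\langle f',G_0f\rangle+c'^\dagger\Theta^{-1}c-o'^\dagger M^{-1}o .
\end{equation}

Now let $\Phi=Wu$ be supported in $A$. Applying \eqref{eq:key} to $q=\sigma e^{\pi s\sigma}$ gives $Z^{1/2}u=f+J^\dagger c$, with $f=\sigma e^{\pi s\sigma}u$ and $c_e=[\sigma]_e\,e^{\pi s}\xi(e)$. Applying it to $q=\sigma$ gives $\|\Phi\|^2=\|\sigma u\|^2+\sum_e[\sigma]_e|\xi(e)|^2$. Then \eqref{eq:square} yields
\begin{equation}\label{eq:fixed}
\big\langle\Phi,(\tfrac12-\mathcal G_s)\Phi\big\rangle=\big\langle\sigma u,(\tfrac12-\mathcal G^{(0)}_s)\,\sigma u\big\rangle+o^\dagger M^{-1}o-\frac{\coth\pi s}{2}\sum_e[\sigma]_e\,|\xi(e)|^2 .
\end{equation}
The last term cancels the pole of the second at $s=0$. It is odd in $s$, so it drops out of the symmetric integral.

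Finally, \eqref{eq:inv} expresses $\xi$ and $u$ through $\Phi$. The corresponding operators are
\begin{equation}\label{eq:chi}
\hat\xi(x)=e^{-\kappa^\dagger x}d_A-\int_{A\cap[0,x]}dy\;e^{-\kappa^\dagger(x-y)}g\,\psi(y),\qquad \chi(x)=\psi(x)+\theta(x)\,g^\dagger\hat\xi(x),
\end{equation}
where $d_A=d$ if $a_1=0$ and $d_A=0$ otherwise. For $x\in A_\sym$ they contain only degrees of freedom of $A$. Integrating \eqref{eq:fixed} over $s$, we reach our first main result:
\begin{equation}\label{eq:main}
\boxed{\ \hat K_A=\hat K_A^{(0)}[\chi]+\PV\int ds\,\sum_{e,e'}\hat O_e^\dagger(s)\,\big[M(s)^{-1}\big]_{ee'}\,\hat O_{e'}(s)\ }
\end{equation}
where
\begin{equation}\label{eq:O}
\hat O_e(s)=\frac{\hat\xi(e)}{2\sinh\pi s}-\int_{A_\sym}dy\;Y_e(s,y)\,\chi(y).
\end{equation}
The matrix $M$ has size $2nN$ if $a_1>0$ and $(2n-1)N$ if $a_1=0$.

The boundary enters in two ways. In the conformal expression, the outgoing field acquires the exponential memory \eqref{eq:chi}. In addition there is a new term, which is not confined to conjugate points. When $a_1=0$, continuity of $\chi$ at the origin is the first equation of \eqref{eq:eom}.

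\paragraph{Convergence:}
Call $\Phi=Wu$ regular if it is supported in $A$, vanishes near the entangling points, and $u$ is smooth. Regular vectors are dense, since any vector vanishing near the entangling points becomes regular after a smooth average over a short time. We now show that \eqref{eq:main} holds as a quadratic form on them.

Fix $x_0<-b_n$. Let $\tilde Z$ equal $e^{2\pi s}$ for $x>x_0$ and $1$ otherwise. The entanglement Hamiltonian of the chiral field on $x>x_0$ is $\tilde H=-\ii(b\,\partial_x+b'/2)$, with $b(x)=\beta(1-e^{-2\pi(x-x_0)/\beta})$ \cite{bw,by}. Both $u$ and $Z-1$ are supported in $x>x_0$, so $Z\le\tilde Z$ for $s>0$ and $Z\ge\tilde Z$ for $s<0$. The monotonicity of $G$ and $0\le\mathcal G_s\le1$ give
\begin{equation}\label{eq:conv}
\begin{aligned}
\|(1-\mathcal G_s)\Phi\|^2&\le\big\langle u,(1+e^{2\pi s-\tilde H})^{-1}u\big\rangle, &&s>0,\\
\|\mathcal G_s\Phi\|^2&\le\big\langle u,(1+e^{\tilde H-2\pi s})^{-1}u\big\rangle, &&s<0 .
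\end{aligned}
\end{equation}
The function $u$ and its derivatives decay exponentially, so all moments of $\tilde H$ are finite. Both bounds therefore decay faster than any power of $|s|$, and \eqref{eq:rep} converges on $\Phi$.

The integral of the first term on the right of \eqref{eq:fixed} converges by itself. It is a Fourier inversion in the variable $w$, in which $u/\sqrt{|w'|}$ is smooth and rapidly decreasing on each interval. Hence the integral in \eqref{eq:main} converges too.

\subsection{Entanglement Hamiltonian for one interval adjacent to the boundary}\label{sec:example}

Take $A=[0,\ell]$ in the ground state, so that $w=\log|(x+\ell)/(x-\ell)|$. We assume that the $\kappa_j$ are distinct and set $\zeta_j=2\ell\kappa_j$.

Expanding $g$ in eigenvectors of $\kappa$, we write $e^{-\kappa\tau}g=E\,(e^{-\kappa_1\tau},\dots,e^{-\kappa_N\tau})^T$ with a constant matrix $E$. The relation $\kappa+\kappa^\dagger=gg^\dagger$ gives $J_\ell J_\ell^\dagger=1$. This means $E\,\Omega^{0}E^\dagger=1$, where $\Omega^{0}_{ij}=1/(\kappa_i+\bar\kappa_j)$. In particular, $E$ is invertible.

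In terms of the Tricomi function $U$, let
\begin{equation}
\mathcal A(p)=U(-\ii s,1,p),\qquad\mathcal B(p)=-\ii s\,U(1-\ii s,1,p),\qquad\mathcal Q(p)=U(1-\ii s,2,p).
\end{equation}
The integral representation and contiguity relations of $U$ \cite[\S\S13.3, 13.4]{dlmf} give
\begin{gather}
\int_0^\infty dt\,e^{-pt}(1+1/t)^{\ii s}=\Gamma(1-\ii s)\,\mathcal Q(p),\label{eq:lap}\\
\mathcal A'=\ii s\mathcal Q,\qquad\mathcal B'=\mathcal B+\ii s\mathcal Q,\qquad\mathcal A-\mathcal B=p\,\mathcal Q.\label{eq:contig}
\end{gather}
We evaluate the double integral in \eqref{eq:M} in momentum space. By \eqref{eq:lap} it equals $ELE^\dagger$, with
\begin{equation}
L_{ij}=\frac{\ell s}{\sinh\pi s}\int_0^\infty dk\;\mathcal Q_i\bar{\mathcal Q}_j ,
\end{equation}
where a subscript $j$ means evaluation at $p=\zeta_j+\ii k$. By \eqref{eq:contig}, the integrand is a total derivative:
\begin{equation}
\partial_k\big(\mathcal A_i\bar{\mathcal A}_j-\mathcal B_i\bar{\mathcal B}_j\big)=-s\,(\zeta_i+\bar\zeta_j)\,\mathcal Q_i\bar{\mathcal Q}_j .
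\end{equation}
Since $U(a,b,p)\sim p^{-a}$, the bracket tends to $e^{-\pi s}$ as $k\to\infty$. This contribution cancels the first term of \eqref{eq:M}. We are left with $M=E\,\Omega\,E^\dagger/(2\sinh\pi s)$, where
\begin{equation}\label{eq:Omega}
\Omega_{ij}(s)=\frac{U(-\ii s,1,\zeta_i)\,U(\ii s,1,\bar\zeta_j)-s^2\,U(1-\ii s,1,\zeta_i)\,U(1+\ii s,1,\bar\zeta_j)}{\kappa_i+\bar\kappa_j}.
\end{equation}
The entanglement Hamiltonian \eqref{eq:main} becomes
\begin{equation}\label{eq:one}
\hat K_A=\int_{-\ell}^{\ell}dx\,\frac{\ell^2-x^2}{2\ell}\,T[\chi](x)+\PV\int\frac{ds}{2\sinh\pi s}\;\hat{\mathcal O}^\dagger(s)\,\Omega(s)^{-1}\hat{\mathcal O}(s),
\end{equation}
with
\begin{align}
\hat{\mathcal O}_j(s)&=\big[E^{-1}\hat\xi(\ell)\big]_j+\frac{\ii\sinh\pi s}{\pi}\int_{-\ell}^{\ell}dy\;e^{-\ii sw(y)}I_j(s,y)\,\chi(y),\\
I_j(s,y)&=\int_0^\infty dt\;\frac{e^{-\zeta_jt}\,(1+1/t)^{\ii s}}{t+(\ell-y)/(2\ell)} .\label{eq:I}
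\end{align}

In the rest of this subsection we consider a single level of energy $\varepsilon$ and width $\gamma=|g|^2/2$. Then $\zeta=2\ell(\gamma+\ii\varepsilon)=|\zeta|e^{\ii\vartheta}$ with $|\vartheta|<\pi/2$, and $\Omega=\Delta/(2\gamma)$ with
\begin{equation}\label{eq:Delta}
\Delta(s)=|U(-\ii s,1,\zeta)|^2-s^2\,|U(1-\ii s,1,\zeta)|^2 .
\end{equation}
The left movers are not dressed by \eqref{eq:chi}. For $x,y<0$, the whole correction to the conformal result is therefore $\iint\psi^\dagger(x)V(x,y)\psi(y)$, where
\begin{equation}\label{eq:V}
V(x,y)=\int ds\;e^{\ii s[w(x)-w(y)]}\,v_s(x,y),\qquad v_s(x,y)=\frac{\gamma\sinh\pi s}{\pi^2\Delta(s)}\;\overline{I(s,x)}\,I(s,y).
\end{equation}
We examine three limits. The first two are consistency checks, made by expanding the integrands at fixed $s$.

\paragraph{Limit $\zeta\to0$:}
The logarithmic expansion of $U(a,1,\zeta)$ at small argument gives $\Delta\to\cosh\pi s-(2\vartheta/\pi)\sinh\pi s$. With $t=\tanh\pi s$, the coefficient of $d^\dagger d$ in $2\pi\hat K_A$ becomes
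\begin{equation}
\PV\int_{-1}^{1}\frac{dt}{t\,(1-2\vartheta t/\pi)}=\log\frac{1-n_d}{n_d},\qquad n_d=\frac12-\frac1\pi\arctan\frac\varepsilon\gamma .
\end{equation}
This is the entanglement energy of a single mode with the ground-state occupation $n_d$ of the level, as it should be.

\paragraph{Limit $\zeta\to\infty$:}
Now $\Delta\simeq e^{-2s\vartheta}$ and $I\simeq2\ell\,\Gamma(1-\ii s)\,\zeta^{\ii s-1}/(\ell-y)$. Hence
\begin{equation}
v_s(x,y)\simeq\frac{\tau_W\,s}{2\pi(\ell-x)(\ell-y)},\qquad\tau_W=\frac{2\gamma}{\gamma^2+\varepsilon^2},
\end{equation}
where $\tau_W$ is the time delay of \eqref{eq:R} at zero energy. The integral over $s$ gives a local term, which adds $\tau_W(\ell+x)^2/(4\ell^2)$ to the weight of $T$. This is exactly the first variation of the conformal weight when $(-\ell,\ell)$ is replaced by $(-\ell,\ell+\tau_W)$, as expected for a boundary that merely delays the outgoing wave.

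\paragraph{Limit $y\to x$, with finite $\zeta$:}
The singularity of $V$ is governed by $s\to\pm\infty$. Let $I_*$ be the integral \eqref{eq:lap} at $p=\zeta$. Using $\mathcal A=\mathcal B+\zeta\mathcal Q$ and $I(s,-\ell)=\Gamma(1-\ii s)U(1-\ii s,1,\zeta)$, we have
\begin{equation}\label{eq:Dalt}
\frac{\pi s}{\sinh\pi s}\,\Delta(s)=|\zeta I_*|^2+2\re\big[\ii s\,\zeta\,I_*\,\overline{I(s,-\ell)}\big].
\end{equation}

We rotate the contours to $t=t_0r$, with $r>0$ and $t_0=\sqrt{-\ii s/\zeta}$. This is allowed because $t_0$ and $\zeta t_0$ have positive real parts. The exponent becomes $-\zeta t_0(r+1/r)+O(1)$ away from $r=0$. The region of small $r$ is negligible, because $|(1+1/t)^{\ii s}|$ increases along the ray.

Laplace's method at $r=1$ gives $I(s,y)=(I_*/t_0)[1+O(|s|^{-1/2})]$. The bracket has a full expansion in $|s|^{-1/2}$, uniform in $y\in[-\ell,0]$. The second term of \eqref{eq:Dalt} dominates, since $\re(\ii s\zeta t_0)=|s|^{3/2}|\zeta|^{1/2}\cos(\frac\vartheta2\pm\frac\pi4)$. Therefore
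\begin{equation}
v_s(x,y)=\pm\frac{1}{2\pi\ell}\sqrt{\frac{|\zeta|}{|s|}}\,\cos\Big(\frac\vartheta2\mp\frac\pi4\Big)+\frac{c_\pm(x,y)}{|s|}+O\big(|s|^{-3/2}\big),
\end{equation}
with bounded $c_\pm$. Taking the Fourier transform, we find for $-\ell<y<x<0$ and $y\to x$
\begin{equation}\label{eq:sing}
V(x,y)=\frac{\ii}{2\ell}\sqrt{\frac{(\gamma-\ii\varepsilon)(\ell^2-x^2)}{\pi\,(x-y)}}+O\big(\log(x-y)\big).
\end{equation}

For a conformal boundary, the entanglement Hamiltonian of this interval is purely local. Equation \eqref{eq:sing} shows that any $\gamma>0$ destroys this property. At $\varepsilon=0$ the amplitude is proportional to $\sqrt\gamma$, so it is not analytic in the width.

\subsection{Entanglement entropy}

Let $\delta S^{(m)}_A$ be the R\'enyi entropy of $A$ minus its value for $N=0$. To define it, we empty the states with $k<-\Lambda$ in both theories and then send $\Lambda\to\infty$.

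With this cut-off, $C_A$ is trace class and has the same non-zero eigenvalues $\nu$ as $C^{1/2}W^\dagger\sigma WC^{1/2}$. Hence $\det X(Z)=\prod_\nu(1-\nu+\nu e^{2\pi s})$, and \eqref{eq:D} is the ratio of these products in the two theories. As $\Lambda\to\infty$, $C^{1/2}$ converges strongly and $X(Z_0)^{-1}$ stays bounded for $|\im s|<1/2$. The ratio thus tends to the finite determinant $D(s)$ built from \eqref{eq:M}, continued analytically in this strip.

We use the factorisation of $\nu^m+(1-\nu)^m$ for integer $m\ge2$, and the identity (see e.g.\ \cite{aff})
\[
-\nu\log\nu-(1-\nu)\log(1-\nu)=\frac\pi2\int_0^\infty ds\,\frac{\log[1+4\nu(1-\nu)\sinh^2\pi s]}{\sinh^2\pi s}.
\]
They give
\begin{equation}\label{eq:S}
\delta S_A^{(m)}=\frac1{1-m}\sum_{k=-\frac{m-1}2}^{\frac{m-1}2}\log D\Big(\frac{\ii k}m\Big),\qquad
\delta S_A=\frac\pi2\int_0^\infty ds\,\frac{\log[D(s)D(-s)]}{\sinh^2\pi s}.
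\end{equation}
The limit commutes with the integral. Indeed, interlacing of eigenvalues under a finite rank perturbation gives $|\log D(s)D(-s)|\le4\dim M\,\log\cosh\pi s$ for every $\Lambda$.

For the interval of Section~\ref{sec:example}, $D=e^{N\pi s}\det\Omega/\det\Omega^0$. For one level, $D=e^{\pi s}\Delta$ tends to $1-n_d+n_de^{2\pi s}$ as $\zeta\to0$, so $\delta S_A$ becomes the entropy of the level. For large $\zeta$, the expansion $\log[D(s)D(-s)]\simeq4s^2\re(1/\zeta)$ gives $\delta S_A\simeq\tau_W/(12\ell)$. This agrees with the conformal value $\frac16\log(2\ell+\tau_W)$ for the lengthened interval.

The case $N=1$, $\varepsilon=0$ of this interval consists of two copies of the Ising problem, whose entropy is due to \cite{cs}. Equation \eqref{eq:S} covers any number of modes and intervals, at any temperature.

\section{Negativity Hamiltonian}\label{sec:NH}

Let $A=A_1\cup A_2$, where each part is a union of intervals and the two parts may touch. Points of contact count as entangling points. We define the step functions
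\begin{equation}
\omega=1\ \text{on }A_1,\qquad\omega=-\ii\ \text{on }A_2,\qquad\omega=0\ \text{elsewhere},\qquad\sigma=\omega^2 .
\end{equation}
With $\Gamma_A=1-2C_A$, the partial time reversal gives \cite{ssr,mvdc,rmtc}
\begin{equation}
\hat N_A=\frac1{2\pi}\,\Psi^\dagger(\log B)\,\Psi,\qquad B=\frac{1+\Gamma_A^{R}}{1-\Gamma_A^{R}},\qquad\Gamma_A^R=\omega\,\Gamma_A\,\omega .
\end{equation}
The operator $\Gamma_A^R$ strictly decreases the norm of every non-zero vector. Hence $B$ is injective and maximal accretive, and it has a principal logarithm \cite{haase}, which is the one we use.

Although $B$ is not hermitian, it is controlled by the hermitian operator \eqref{eq:tilt} with the new $\sigma$. Set $t=\tanh\pi s$. On $A$ we have $e^{\pm\pi s\sigma}=(1\pm t\sigma)\cosh\pi s$, so that $1-2\mathcal G_s=(\Gamma_A-t\sigma)(1-t\sigma\Gamma_A)^{-1}$. Using $\omega^2=\sigma$ and $\sigma^2=1$ on $A$, we find
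\begin{equation}
\omega\,(1-2\mathcal G_s)\,\omega=\frac{\Gamma^R_A-t}{1-t\,\Gamma^R_A}=\frac{B-e^{2\pi s}}{B+e^{2\pi s}} .
\end{equation}
Integration gives
\begin{equation}\label{eq:repN}
2\pi\int_{-S}^Sds\;\omega\big(\tfrac12-\mathcal G_s\big)\omega=\log\frac{1+Be^{2\pi S}}{B+e^{2\pi S}} .
\end{equation}

After multiplication by $B(1+B)^{-2}$, the right-hand side converges in norm to $B(1+B)^{-2}\log B$. So its limit is $\log B$ on every vector on which it exists. It exists on regular vectors. Indeed, the inequalities between $Z$ and $\tilde Z$ remain true for the new $\sigma$, so \eqref{eq:conv} holds for $\Phi$ supported in $A_1$. It holds with $\mathcal G_{-s}$ in place of $\mathcal G_s$ for $\Phi$ supported in $A_2$.

Equations \eqref{eq:G0}, \eqref{eq:w} and \eqref{eq:krein}--\eqref{eq:square} were derived for any real step function $\sigma$. For $N=0$, \eqref{eq:repN} gives the operator $\hat N_A^{(0)}[\psi]$ obtained from \eqref{eq:K0} with the new $w$ and with $\psi\to\omega\psi$, $\psi^\dagger\to\omega\psi^\dagger$. The sign of $\sigma$ exchanges the endpoints of $A_2$ in $w$. This is the rule of \cite{mvdc,rmtc}, derived from the resolvent on the line in \cite{rmc}.

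For $N>0$, we apply \eqref{eq:key} to $q=\omega e^{\pi s\sigma}$ and to its complex conjugate. This provides the pairs $(f,c)$ and $(f',c')$ in \eqref{eq:square}. We obtain the analogue of \eqref{eq:fixed} for $\langle\Phi,\omega(\frac12-\mathcal G_s)\omega\Phi\rangle$, in which $|\xi(e)|^2$ has the coefficient
\begin{equation}
\frac{[\sigma]_e}2-\frac{[\omega e^{\pi s\sigma}]_e^2}{[e^{2\pi s\sigma}]_e}=
\begin{cases}\pm\frac12\coth\pi s,&e\text{ between $A$ and its complement},\\[2pt]\pm\,\ii/\sinh2\pi s,&e\text{ between $A_1$ and $A_2$}.\end{cases}
\end{equation}
It is again odd in $s$ and drops out. Our second main result follows:
\begin{equation}\label{eq:mainN}
\boxed{\ \hat N_A=\hat N_A^{(0)}[\chi]+\PV\int ds\,\sum_{e,e'}\hat O^{\bar\omega}_e(s)^\dagger\,\big[M(s)^{-1}\big]_{ee'}\,\hat O^{\omega}_{e'}(s)\ }
\end{equation}
where
\begin{equation}
\hat O^\omega_e(s)=r_e\,\hat\xi(e)-\int_{A_\sym}dy\;Y_e(s,y)\,\omega(y)\,\chi(y),\qquad r_e=\frac{[\omega e^{\pi s\sigma}]_e}{[e^{2\pi s\sigma}]_e}.
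\end{equation}
The operator $\hat O^{\bar\omega}_e$ is defined with $\bar\omega$ in place of $\omega$. The fields $\chi$ and $\hat\xi$ are those of \eqref{eq:chi}, while $M$ and $Y_e$ are given by \eqref{eq:M} and \eqref{eq:Y} with the new $\sigma$.

By \eqref{eq:repN}, the terms within $A_1$ or within $A_2$ are hermitian, and those connecting the two parts are anti-hermitian. This property of the conformal result thus persists along the flow.

\subsection{Negativity Hamiltonian for two intervals with one adjacent to the boundary}

Consider the geometry of \cite{rmtc} in the ground state: $A_1=[0,a]$, which contains the boundary modes, and $A_2=[b,c]$. Then
\begin{equation}
w(x)=\log\left|\frac{(x+a)(x+b)(x-c)}{(x-a)(x-b)(x+c)}\right| .
\end{equation}
For $a<b$, ordering the entangling points as $(a,b,c)$, we have
\begin{equation}
\Theta=\diag\big(e^{2\pi s}-1,\ 1-e^{-2\pi s},\ e^{-2\pi s}-1\big),\qquad(r_a,r_b,r_c)=\frac{(1,\ii,\ii)}{2\sinh\pi s}.
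\end{equation}
For adjacent intervals, $a=b$, only two points remain, and
\begin{equation}
\Theta=\diag\big(2\sinh2\pi s,\ e^{-2\pi s}-1\big),\qquad r_a=\frac{e^{\pi s}+\ii e^{-\pi s}}{2\sinh2\pi s},\qquad r_c=\frac{\ii}{2\sinh\pi s}.
\end{equation}
For a resonant level, the entire crossover of $\hat N_A$ is therefore governed by a $3\times3$ or a $2\times2$ matrix.

\section{Defects, junctions and boundary pairing}\label{sec:ext}

The derivation used only \eqref{eq:key} and the explicit form of $G_0$. Both survive in more general settings.

\paragraph{Several wires:}
Join $m$ half lines at the boundary modes. Set $\psi(-x)=\psi_L(x)$ and $\psi(x)=\mathsf S^\dagger\psi_R(x)$ for $x>0$, with a constant $\mathsf S\in U(m)$. The coupling $g$ is now an $N\times m$ matrix, and the scattering matrix is
\begin{equation}
\mathsf S(k)=\mathsf S\,\big[1-g^\dagger(\kappa-\ii k)^{-1}g\big].
\end{equation}
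For $m=2$ this is a defect with energy dependent reflection and transmission. In general the matrices $\mathsf S(k)$ do not commute, and the problem does not split into independent half lines.

Nevertheless, \eqref{eq:W}--\eqref{eq:inv} are unchanged, and so is \eqref{eq:key} when $q$ is the same on every wire. Hence \eqref{eq:main}, \eqref{eq:S} and \eqref{eq:mainN} hold whenever $A$, $A_1$ and $A_2$ are the same on every wire. The conformal terms are summed over the wires, and the size of $M$ does not change. For $N=0$, $m=2$ and one interval per wire, this is the setting of \cite{mt2}.

\paragraph{Steady states:}
Let the incoming field on wire $j$ have its own inverse temperature $\beta_j$ and chemical potential $\mu_j$. Then $C$ is diagonal, with entries $e^{\ii\mu_j(x-y)}$ times \eqref{eq:C}, and \eqref{eq:G0} holds on each wire. The function $w$ becomes a diagonal matrix, whose exponentials in \eqref{eq:phi} and \eqref{eq:Y} are placed on the right. The conformal terms are evaluated on $e^{-\ii\mu_jx}\chi_j(x)$. With these changes, the same formulae describe a junction that carries a current.

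\paragraph{Majorana fields:}
For real $\kappa$, $g$ and $\mathsf S$, and $\mu_j=0$, the model consists of two identical Majorana theories. With the normalisation $\{\psi(x),\psi(y)\}=\delta(x-y)$, the entanglement Hamiltonian of each is one half of the quadratic form \eqref{eq:main}. The case $m=N=1$ is the critical Ising model in a boundary field \cite{gz}. A Dirac field amounts to two Majorana wires, so pairing terms at the boundary are covered as well.

\section{Conclusions}\label{sec:concl}

We have obtained the entanglement and negativity Hamiltonians of any number of intervals on the half line, for any rational reflection amplitude and any temperature. The conformal formulae of \cite{mt,rmtc} are the case of a constant amplitude. In the general case the outgoing field is dressed, and a non-local term appears that is governed by a finite matrix. The determinant of the same matrix gives the entropies. For a resonant level, the non-local kernel has the singularity \eqref{eq:sing}. All our checks are analytic, and a comparison with free-fermion chains remains to be done.

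Two restrictions are essential to the method. For a non-rational amplitude the boundary needs infinitely many modes, and $M$ becomes an operator. For a region placed asymmetrically around a transmitting defect, \eqref{eq:key} does not apply, and we have not determined its entanglement Hamiltonian. It would be interesting to see whether the determinants of \cite{aff} can be combined with the present approach to treat that case.

\end{document}
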